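\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Law}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Rstar}{R_*}
\newcommand{\Vfin}{V_{\mathrm{fin}}}
\newcommand{\lammin}{\lambda_{\min}}

\title{Minimax Binary Counting under Shuffle Privacy:\\
A Short Proof by Rounding and Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shvets's theorem on counting in the
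single-message shuffle model at fixed $(\eps,\delta)$. The theorem expresses
the limiting minimax squared error $\Rstar$ as an infimum over finite marked
Poisson experiments. It shows that binary randomized response is optimal
exactly when two noise calibrations $\Lambda\le\lammin$ coincide, and that
otherwise $\Rstar$ lies strictly between their midpoint and $\lammin$. Our
proof attaches one $[0,1]$-valued score to each channel. Rounding the score
gives the variational formula. Thresholding it and integrating over the
threshold gives the lower bounds. The same steps yield three quantitative
additions: an explicit margin above the midpoint, the universal bound
$\Rstar\ge(1/2+\pi/8)\lammin$, and the fact that $m+1$ output symbols suffice
up to a factor $(1+1/m)^2$.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ users randomizes one private bit, and that an analyst
who sees only the shuffled messages must estimate how many bits equal one. At
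fixed privacy parameters the best mean squared error stays bounded as $n$
grows, so the natural question concerns its exact limit.

Shvets~\cite{Shv26} characterized this limit and decided when it is attained by
binary randomized response (RR)~\cite{War65}. The main difficulty is that the
message alphabet may grow arbitrarily with $n$. We remove this difficulty first,
by replacing each message with a rounded score. The rest of the theorem then
becomes a set of inequalities about finitely many Poisson variables.

\subsection{Model and objective}

Fix $\eps\ge0$ and $0<\delta<1$ throughout, and put $h=e^\eps$. For laws $P,Q$
on a countable set, define
\[
 \delta_{Q\Vert P}=\sup_A\{Q(A)-hP(A)\}=\sum_x\bigl(Q(x)-hP(x)\bigr)_+ .
\]
The \emph{two-sided profile} of the pair is
$\max\{\delta_{Q\Vert P},\delta_{P\Vert Q}\}$.

A channel $W=(W_0,W_1)$ is a pair of laws on a finite alphabet $\mathcal Y$.
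A user holding the bit $x$ sends one message with law $W_x$, independently of
the other users. The histogram $N$ of the $n$ messages has law $T_{n,k}$ when
$k$ users hold a one. Let $\Delta_n(W)$ be the largest two-sided profile of
$(T_{n,k},T_{n,k+1})$ for $0\le k<n$, and let
\[
 R_n(W)=\inf_{\widehat k}\max_{0\le k\le n}
        \E_{T_{n,k}}\bigl(\widehat k(N)-k\bigr)^2 ,
\]
with no restriction on the real-valued estimator $\widehat k$. A sequence
$(W^{(n)})$, on arbitrary finite alphabets, is \emph{admissible} if
$\Delta_n(W^{(n)})\le\delta$ for all large $n$. The quantity of interest is
\[
 \Rstar=\inf_{(W^{(n)})\text{ admissible}}\ \liminf_{n\to\infty}R_n(W^{(n)}).
\]

\subsection{Main results}

For an integer-valued $Z$ and a discrete side observation $M$, write
\[
 d^+(Z,M)=\delta_{\Law(Z+1,M)\Vert\Law(Z,M)},\qquad
 d^-(Z,M)=\delta_{\Law(Z,M)\Vert\Law(Z+1,M)},\qquad
 d=\max\{d^+,d^-\}.
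\]
We omit $M$ when there is no side observation. With independent Poisson
variables, put
\[
 D_{\lambda,\theta}=\Poi((1-\theta)\lambda)-\Poi(\theta\lambda),\qquad
 \Phi_{\lambda,\theta}=d(D_{\lambda,\theta}),\qquad
 \Gamma_\lambda=\max_{0\le\theta\le1}\Phi_{\lambda,\theta}.
\]
The calibrations $\Lambda$ and $\lammin$ are defined by
$\Phi_{\Lambda,0}=\delta$ and $\Gamma_{\lammin}=\delta$.
Lemma~\ref{lem:calibration} shows that both roots exist and are unique.

A \emph{configuration} is a finite list $c=(a,b;(u_j,v_j)_{j=1}^J)$ of
nonnegative rates. For large $n$, its \emph{realization} is the channel on
$\{0,1,z_1,\dots,z_J\}$ with
\[
 W_0(1)=a/n,\qquad W_1(0)=b/n,\qquad W_0(z_j)=u_j/n,\qquad W_1(z_j)=v_j/n,
\]
and with the remaining mass of $W_x$ on the symbol $x$. The symbols $z_j$ are
called \emph{marks}. For $\theta\in[0,1]$ take independent variables
\[
 U_0\sim\Poi((1-\theta)a),\quad V_0\sim\Poi(\theta b),\quad
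 U_j\sim\Poi((1-\theta)u_j),\quad V_j\sim\Poi(\theta v_j),
\]
and set
\begin{equation}
 Z=U_0-V_0-\sum_{j=1}^JV_j,\qquad M=(U_j+V_j)_{j=1}^J,\qquad
 \Psi_{c,\theta}=d(Z,M).
 \label{eq:experiment}
\end{equation}
Call $c$ \emph{feasible} if $\Psi_{c,\theta}\le\delta$ for every $\theta$.
Finally, define
\[
 B_c(\theta)=(1-\theta)a+\theta b+
   \sum_{j:\,u_jv_j>0}\frac{\theta(1-\theta)u_jv_j}{(1-\theta)u_j+\theta v_j},
 \qquad B(c)=\max_{0\le\theta\le1}B_c(\theta),
\]
and $\Vfin=\inf\{B(c):c\text{ feasible}\}$. In~\cite{Shv26} the marks in this
infimum must have positive rates. Section~\ref{sec:properties} shows that this
does not affect the value.

\begin{theorem}[Shvets {\cite[Theorem~1.1]{Shv26}}]
\label{thm:main}
For all $\eps\ge0$ and $0<\delta<1$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\Rstar=\Vfin$.
\item $\Rstar=\lammin$ if and only if $\Lambda=\lammin$.
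\item If $\Lambda<\lammin$, then $(\Lambda+\lammin)/2<\Rstar<\lammin$.
\item Over channels with at most two outputs, the infimum defining $\Rstar$
is $\lammin$.
\item If $\Rstar<\lammin$, some admissible sequence of symmetric four-output
channels has $\limsup_nR_n<\lammin$.
\end{enumerate}
\end{theorem}

The proof rests on one fact: every channel has a score $s:\mathcal Y\to[0,1]$
whose squared error under either input is at most $R_n/n$
(Proposition~\ref{prop:risk}). Rounding $s$ to a fixed grid proves (a) and (d).
Thresholding $s$ produces a family of private binary channels, and integrating
their errors proves the lower bounds in (b) and (c). A local calculation at one
worst composition gives the strict upper bound and (e).

The first two steps also give estimates that are not in~\cite{Shv26}.
Theorem~\ref{thm:lower} states that
\[
 \Rstar\ge\frac{\Lambda+\lammin}{2}+\frac{(\lammin-\Lambda)^3}{3\lammin^2}
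 \qquad\text{and}\qquad
 \Rstar\ge\Bigl(\frac12+\frac\pi8\Bigr)\lammin .
\]
Thus RR is within a factor $8/(4+\pi)<1.121$ of optimal for all privacy
parameters. Corollary~\ref{cor:variational} bounds the cost of using only $m+1$
output symbols.

\subsection{Related work}

The closest work is~\cite{Shv26}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. We take several ideas from it and reprove
them: coarsening messages by their likelihood ratio, adding crossover noise to
create a privacy margin, the harmonic comparison in Lemma~\ref{lem:binary}, and
the paired marks and stationarity identity of Section~\ref{sec:criterion}.
The simplifications are as follows.
\begin{itemize}[itemsep=1pt]
\item One rounding inequality replaces the weak limits of overlap measures and
their truncation and binning~\cite[Section~9]{Shv26}.
\item One integral replaces the boundary converse, the strong-set lemma, the
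midpoint converse, and the analysis of its equality case
\cite[Theorem~6.2 and Section~8]{Shv26}.
\item A fixed linear estimator replaces the oracle and plug-in
estimators~\cite[Theorem~5.3]{Shv26}.
\item One smoothing lemma replaces two strict-contraction arguments and a
Fourier estimate~\cite[Theorems~6.1 and~9.1]{Shv26}.
\item For the four-output channel, a one-sided inequality at a single limit
point replaces the second-order expansion over all maximizers and both
directions~\cite[Theorem~7.1]{Shv26}.
\end{itemize}

The tools themselves are classical. Bounding the risk of a single-message
protocol through the posterior mean of each input is due to Balle et
al.~\cite{BBGN19}. Ghazi et al.~\cite[Appendix~D]{GKMP20} applied it to counting,
together with likelihood-ratio sets. The representation of squared loss as a
mixture of threshold losses goes back to Shuford et al.~\cite{SAM66} and
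Schervish~\cite{Sch89}; see also~\cite{RW11}. Quantizing a binary-input channel
by intervals of the posterior is standard in information theory~\cite{KY14}.
Lemma~\ref{lem:smoothing} combines a Doeblin-type minorization, used for privacy
in~\cite{BBGG19}, with the privacy of uniform noise~\cite{GV16}.
Lemma~\ref{lem:score} is an elementary case of the minimax theorem, and
Lemma~\ref{lem:crossing} is an elementary case of variation
diminishing~\cite{Kar68}. No result of these works is assumed below.

\paragraph{Organization.}
Sections~\ref{sec:tools}--\ref{sec:calibration} treat profiles, scores, and
calibrations. Section~\ref{sec:rounding} proves the finite reduction and
Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:criterion} constructs
the four-output channel and completes the proof.

\section{Shift profiles and their Poisson limits}
\label{sec:tools}

\subsection{Elementary properties}
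\label{sec:properties}

By its definition as a supremum, $\delta_{Q\Vert P}$ is convex in $(P,Q)$ and
continuous in total variation. It cannot increase when the same map is applied
to both laws. Hence $d^\pm$ and $d$ are convex and continuous in the law of
$(Z,M)$, and they are unchanged when a constant is added to $Z$. In particular,
$\Psi_{c,\theta}$ is jointly continuous in $\theta$ and the rates. For all
functions $f_1,f_2$, with $f_1$ integer-valued,
\begin{equation}
 d\bigl(Z+f_1(M),f_2(M)\bigr)\le d(Z,M).
 \label{eq:processing}
\end{equation}
The map $z\mapsto1-z$ shows that $d^-(Z)=d^+(-Z)$, and therefore $d(Z)=d(-Z)$.

Deleting a mark with $u_jv_j=0$ does not change $B_c$. It also preserves
feasibility: in~\eqref{eq:processing}, discard $M_j$, after adding it to $Z$ if
$u_j=0$. So such marks have no effect on $\Vfin$.

\subsection{Smoothing}

\begin{lemma}[Uniform contraction by Poisson noise]
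\label{lem:smoothing}
For each $\eta>0$ and integer $\ell\ge1$ there is $w\in(0,1]$ such that, for
every $\theta\in[0,1]$ and every $(Z,M)$ independent of $D_{\eta,\theta}$,
\[
 d(Z+D_{\eta,\theta},M)\le(1-w)\,d(Z,M)+w/\ell .
\]
In particular, for each $\eta,\gamma>0$ there is $\gamma'<\gamma$ such that
$d(Z,M)\le\gamma$ implies $d(Z+D_{\eta,\theta},M)\le\gamma'$ for all $\theta$.
\end{lemma}

\begin{proof}
For $j\ge0$, the mass of $D_{\eta,\theta}$ is at least $e^{-\eta}(\eta/2)^j/j!$
at $j$ if $\theta\le1/2$, and at $-j$ if $\theta\ge1/2$. Put
$w=\ell\min_{0\le j<\ell}e^{-\eta}(\eta/2)^j/j!$. Then the law of
$D_{\eta,\theta}$ is a mixture that gives weight $w$ to a uniform law on $\ell$
consecutive integers. Such a uniform law has $d=1/\ell$.

Now use convexity. The uniform component contributes at most $w/\ell$, by
conditioning on $(Z,M)$. The other component contributes at most $(1-w)d(Z,M)$,
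by conditioning on the added noise. For the last claim take $\ell>1/\gamma$.
\end{proof}

\subsection{The limit on a fixed alphabet}

\begin{lemma}[Poisson limit]
\label{lem:limit}
Let $W^{(n)}$ be channels on $\{0,1,z_1,\dots,z_J\}$, with $n$ in an infinite
set. Suppose that $nW^{(n)}_0(1)$, $nW^{(n)}_1(0)$, $nW^{(n)}_0(z_j)$ and
$nW^{(n)}_1(z_j)$ converge to the rates $a,b,u_j,v_j$ of a configuration $c$.
Then $\Delta_n(W^{(n)})\to\max_\theta\Psi_{c,\theta}$.
\end{lemma}

\begin{proof}
Let $0\le k_n<n$ and $k_n/n\to\theta$. For each input $x$, count the users with
that input who send each symbol other than $x$. These counts form two
independent multinomial vectors. With either $k_n$ or $k_n+1$ ones, they converge
in law to $(U_j)_{j=0}^J$ and $(V_j)_{j=0}^J$ by the law of rare events. On a
countable space this is convergence in total variation.

The histogram is in bijection with $(N(1)-k_n,(N(z_j))_j)$. This vector converges
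to $(Z,M)$ under $T_{n,k_n}$ and to $(Z+1,M)$ under $T_{n,k_n+1}$. So the
two-sided profile of the pair tends to $\Psi_{c,\theta}$. Since $\theta$ is
arbitrary, $\liminf\Delta_n\ge\max_\theta\Psi_{c,\theta}$. For the matching bound
on $\limsup\Delta_n$, take maximizing $k_n$ and pass to subsequences on which
$k_n/n$ converges.
\end{proof}

\section{Bayes risk and a single score}
\label{sec:score}

For a configuration $c$ and a score $s\in[0,1]^J$, put
\[
 L_0(s)=a+\sum_ju_js_j^2,\qquad L_1(s)=b+\sum_jv_j(1-s_j)^2 .
\]

\begin{lemma}[Minimax form of the objective]
\label{lem:score}
For every configuration, $B(c)=\min_s\max\{L_0(s),L_1(s)\}$.
\end{lemma}

\begin{proof}
Minimizing each coordinate separately gives
$B_c(\theta)=\min_s\{(1-\theta)L_0(s)+\theta L_1(s)\}$. Hence
$B(c)\le\max\{L_0(s),L_1(s)\}$ for every $s$. A minimizer is
$s_j(\theta)=\theta v_j/((1-\theta)u_j+\theta v_j)$ when $u_jv_j>0$, with $s_j=0$
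when $v_j=0$ and $s_j=1$ when $u_j=0<v_j$. Thus
$f(\theta)=L_0(s(\theta))-L_1(s(\theta))$ is continuous on $[0,1]$. Choose
$\theta=0$ if $f(0)\ge0$, otherwise $\theta=1$ if $f(1)\le0$, and otherwise a
zero of $f$. In each case
$\max\{L_0(s(\theta)),L_1(s(\theta))\}=B_c(\theta)\le B(c)$.
\end{proof}

\begin{proposition}[Scores and count risk]
\label{prop:risk}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item For every $n$ and every channel $W$ there is $s:\mathcal Y\to[0,1]$ with
\[
 n\sum_yW_0(y)s(y)^2\le R_n(W),\qquad
 n\sum_yW_1(y)(1-s(y))^2\le R_n(W).
\]
\item The realizations of a configuration $c$ satisfy $\limsup_nR_n\le B(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $c=(0,0;(nW_0(y),nW_1(y))_{y\in\mathcal Y})$. Draw independent
Bernoulli$(\theta)$ inputs $X_i$, with sum $K$ and messages $Y_i$. Given $K=k$,
the histogram has law $T_{n,k}$. The maximum risk of an estimator is at least
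its average risk, and the pairs $(X_i,Y_i)$ are independent. Therefore
\[
 R_n(W)\ge\E\Var(K\mid Y_1,\dots,Y_n)=n\,\E\Var(X_1\mid Y_1)=B_c(\theta).
\]
So $R_n(W)\ge B(c)$, and Lemma~\ref{lem:score} supplies $s$.

(ii) Take an optimal $s$ in Lemma~\ref{lem:score}. Give the symbols $0,1,z_j$ the
scores $0,1,s_j$, and let $S$ be the total score of the messages. Put
$\mu_0=a+\sum_ju_js_j$ and $\mu_1=b+\sum_jv_j(1-s_j)$. Under $T_{n,k}$,
\[
 \E S=\mu_0+k\Bigl(1-\frac{\mu_0+\mu_1}{n}\Bigr),\qquad
 \Var S\le\frac{n-k}{n}L_0(s)+\frac knL_1(s)\le B(c).
\]
The estimator $(S-\mu_0)/(1-(\mu_0+\mu_1)/n)$ is therefore unbiased, and its
maximum risk is at most $B(c)+o(1)$.
\end{proof}

\section{Calibrations and configurations without marks}
\label{sec:calibration}

\begin{lemma}[Existence of the calibrations]
\label{lem:calibration}
As functions of $\lambda\in[0,\infty)$, both $\Phi_{\lambda,0}$ and
$\Gamma_\lambda$ are continuous and decrease strictly from $1$ to $0$. Hence
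$\Lambda$ and $\lammin$ are well defined, and $0<\Lambda\le\lammin$.
\end{lemma}

\begin{proof}
Let $G(\lambda)$ be either function. It is continuous and $G(0)=1$. The atom of
$\Poi(\lambda)$ at zero gives $G(\lambda)\ge\Phi_{\lambda,0}\ge e^{-\lambda}>0$.
Since $D_{\lambda+\eta,\theta}$ is an independent sum of $D_{\lambda,\theta}$ and
$D_{\eta,\theta}$, Lemma~\ref{lem:smoothing} gives
\[
 G(\lambda+\eta)\le(1-w)G(\lambda)+w/\ell .
\]
Taking $\ell>1/G(\lambda)$ proves strict decrease. Letting $\lambda\to\infty$
with $\eta,\ell$ fixed shows that $\lim G\le1/\ell$ for every $\ell$. Finally,
$\Phi_{\lambda,0}\le\Gamma_\lambda$ orders the roots.
\end{proof}

A configuration $(a,b)$ without marks has $B(a,b)=\max\{a,b\}$. The RR
configuration $(\lammin,\lammin)$ is feasible by the definition of $\lammin$.

\begin{lemma}[Harmonic comparison; cf.\ {\cite[Lemma~6.3]{Shv26}}]
\label{lem:binary}
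If $(a,b)$ is feasible, then
\[
 a,b\ge\Lambda,\qquad \frac1a+\frac1b\le\frac2{\lammin},\qquad a+b\ge2\lammin .
\]
\end{lemma}

\begin{proof}
Write $\varphi(\alpha,\beta)=d(\Poi(\alpha)-\Poi(\beta))$, which is symmetric in
its arguments. Feasibility means that $\varphi((1-\theta)a,\theta b)\le\delta$
for all $\theta$. The cases $\theta=0,1$ give $a,b\ge\Lambda>0$.

Choose $\alpha,\beta\ge0$ with $\alpha+\beta=\lammin$ and
$\varphi(\alpha,\beta)=\delta$, and put $\rho=\alpha/a+\beta/b$. Feasibility at
$\theta=\beta/(\rho b)$ gives $\varphi(\alpha/\rho,\beta/\rho)\le\delta$. If
$\rho>1$, Lemma~\ref{lem:smoothing} would give $\varphi(\alpha,\beta)<\delta$.
Hence $\alpha/a+\beta/b\le1$, and by symmetry $\beta/a+\alpha/b\le1$. Adding the
two inequalities proves the second claim. The third follows from
$(a+b)(1/a+1/b)\ge4$.
\end{proof}

\section{Reduction to finite configurations by rounding}
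\label{sec:rounding}

\begin{theorem}[Passing between channels and configurations]
\label{thm:rounding}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Let $c$ be feasible and $\eta>0$, and let $c^\eta$ be $c$ with $\eta$ added
to both $a$ and $b$. The realizations of $c^\eta$ are admissible, and
$\limsup_nR_n\le B(c)+\eta$.
\item Let an admissible sequence have $r=\liminf_nR_n<\infty$, and let $m\ge1$ be
an integer. There is a feasible $c$ with at most $m-1$ marks and
$B(c)\le(1+1/m)^2r$. If the channels have at most two outputs, $c$ can be taken
without marks.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Passing to $c^\eta$ adds an independent $D_{\eta,\theta}$ to $Z$. So
$\max_\theta\Psi_{c^\eta,\theta}<\delta$ by Lemma~\ref{lem:smoothing}, and
Lemma~\ref{lem:limit} gives admissibility. Since $B(c^\eta)=B(c)+\eta$, the risk
bound is Proposition~\ref{prop:risk}(ii).

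(ii) For $x\in[0,1]$, set $[x]=i/m$ when $i/(m+1)\le x<(i+1)/(m+1)$ with
$0\le i\le m$, and set $[1]=1$. The two endpoints of each cell give
\begin{equation}
 [x]\le(1+1/m)\,x,\qquad 1-[x]\le(1+1/m)(1-x).
 \label{eq:rounding}
\end{equation}
Restrict to a subsequence on which $R_n\to r$ and $\Delta_n\le\delta$. Let $s_n$
be the score of $W^{(n)}$ from Proposition~\ref{prop:risk}(i). Let
$\widetilde W^{(n)}$ be the channel on $\{0,1/m,\dots,1\}$ that sends $[s_n(y)]$
in place of $y$. Its histogram is a function of the original one, so
$\Delta_n(\widetilde W^{(n)})\le\delta$. By~\eqref{eq:rounding},
\begin{equation}
 \sum_zn\widetilde W_0^{(n)}(z)\,z^2\le(1+1/m)^2R_n,\qquad
 \sum_zn\widetilde W_1^{(n)}(z)\,(1-z)^2\le(1+1/m)^2R_n .
 \label{eq:rounded}
\end{equation}
Thus the finitely many rates $n\widetilde W_0^{(n)}(z)$, $z\ne0$, and
$n\widetilde W_1^{(n)}(z)$, $z\ne1$, are bounded by $(m+1)^2R_n$. Along a further
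subsequence they converge to a configuration $c$ with marks $z_j=j/m$, $0<j<m$.
It is feasible by Lemma~\ref{lem:limit}. In the limit, \eqref{eq:rounded} says
that the score $s_j=j/m$ has $L_0,L_1\le(1+1/m)^2r$. Lemma~\ref{lem:score} now
bounds $B(c)$.

If $W^{(n)}$ has at most two outputs, then $\widetilde W^{(n)}$ uses at most two
symbols. For large $n$ these are $0$ and $1$, because
$\widetilde W_x^{(n)}(x)\to1$. All marks then have zero rates and can be deleted.
\end{proof}

\begin{corollary}[Variational formula and bounded alphabets]
\label{cor:variational}
We have $\Rstar=\Vfin\le\lammin$. The infimum over channels with at most $m+1$
outputs is at most $(1+1/m)^2\Rstar$. The infimum over channels with at most two
outputs equals $\lammin$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:rounding}(i) gives $\Rstar\le\Vfin$, and part~(ii) with
$m\to\infty$ gives the reverse inequality. Applying (ii) and then (i) with $m$
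fixed proves the second claim. Applying (i) to $(\lammin,\lammin)$ shows that
binary RR approaches the value $\lammin$. Conversely, consider an admissible
two-output sequence with $r=\liminf_nR_n<\infty$. For each $m$, part~(ii) and
Lemma~\ref{lem:binary} give a feasible $(a,b)$ with
$(1+1/m)^2r\ge\max\{a,b\}\ge\lammin$. Hence $r\ge\lammin$.
\end{proof}

\section{Universal lower bounds by thresholding}
\label{sec:lower}

\begin{theorem}[Quantitative converse]
\label{thm:lower}
For all $\eps\ge0$ and $0<\delta<1$,
\[
 \boxed{\Rstar\ge\max\left\{
 \frac{\Lambda+\lammin}{2}+\frac{(\lammin-\Lambda)^3}{3\lammin^2},\
 \Bigl(\frac12+\frac\pi8\Bigr)\lammin\right\}.}
\]
\end{theorem}

\begin{proof}
Write $\lambda=\lammin$ and $\gamma=\lambda-\Lambda\in[0,\lambda)$. By
Corollary~\ref{cor:variational}, it suffices to bound $B(c)$ for a feasible $c$.
Let $s$ be an optimal score for $c$, and for $0<\tau<1$ put
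\[
 a_\tau=a+\sum_{j:\,s_j>\tau}u_j,\qquad b_\tau=b+\sum_{j:\,s_j\le\tau}v_j .
\]
In~\eqref{eq:experiment}, the statistic $Z+\sum_{j:\,s_j>\tau}M_j$ has the law of
$\Poi((1-\theta)a_\tau)-\Poi(\theta b_\tau)$. So $(a_\tau,b_\tau)$ is feasible
by~\eqref{eq:processing}. Integrating term by term gives
$L_0(s)=\int_0^12\tau a_\tau\,\dd\tau$ and
$L_1(s)=\int_0^12(1-\tau)b_\tau\,\dd\tau$. Therefore
\begin{equation}
 B(c)\ge\frac{L_0(s)+L_1(s)}2=\int_0^1C_\tau\,\dd\tau,\qquad
 C_\tau=\tau a_\tau+(1-\tau)b_\tau .
 \label{eq:layers}
\end{equation}
Put $x=|1-2\tau|$. Lemma~\ref{lem:binary} bounds the integrand in two ways, the
second through the Cauchy--Schwarz inequality:
\begin{align}
 C_\tau&\ge\frac{1-x}{2}(a_\tau+b_\tau)+x\min\{a_\tau,b_\tau\}
        \ge\lambda-\gamma x,\label{eq:linear}\\
 C_\tau&\ge\frac{(\sqrt\tau+\sqrt{1-\tau})^2}{1/a_\tau+1/b_\tau}
        \ge\frac\lambda2\bigl(1+\sqrt{1-x^2}\bigr)
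        \ge\lambda-\frac{\lambda x^2}2.\label{eq:circle}
\end{align}
When $\tau$ is uniform on $[0,1]$, so is $x$. Integrating the square-root bound
in~\eqref{eq:circle} gives $B(c)\ge(1/2+\pi/8)\lambda$. Using the last bound
in~\eqref{eq:circle} for $x\le\gamma/\lambda$, and~\eqref{eq:linear} elsewhere,
gives
\[
 B(c)\ge\lambda-\frac\gamma2+
 \int_0^{\gamma/\lambda}\Bigl(\gamma x-\frac{\lambda x^2}2\Bigr)\dd x
 =\frac{\Lambda+\lambda}2+\frac{\gamma^3}{3\lambda^2}.\qedhere
\]
\end{proof}

\section{The criterion for randomized-response optimality}
\label{sec:criterion}

Let $p_{\alpha,\beta}$ be the mass function of $\Poi(\alpha)-\Poi(\beta)$, and put
\[
 g_{\alpha,\beta}(j)=p_{\alpha,\beta}(j-1)-hp_{\alpha,\beta}(j),\qquad
 H(\alpha,\beta)=\sum_jg_{\alpha,\beta}(j)_+ .
\]
Thus $H$ is the profile $d^+$ of this noise, and
$H(\alpha,\beta)\le\Gamma_{\alpha+\beta}$.

\begin{lemma}[One sign change]
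\label{lem:crossing}
There are no $i<j$ with $g_{\alpha,\beta}(i)>0>g_{\alpha,\beta}(j)$.
\end{lemma}

\begin{proof}
The property says that the sequence is nonpositive to the left of some point,
possibly infinite, and nonnegative from that point on. It holds for
$\alpha=\beta=0$. Adding an independent Bernoulli variable to the noise, or
subtracting one, replaces $g$ by a convex combination of $g$ and a unit translate
of $g$. This preserves the property. It therefore holds for differences of
binomials, and it passes to their pointwise Poisson limits.
\end{proof}

\begin{theorem}[A four-output improvement]
\label{thm:improvement}
Suppose $\Lambda<\lambda:=\lammin$. There is $\sigma\in(0,1/2)$ such that, with
$\kappa=\sigma-\sigma^2/2$, the configuration
\[
 c_t=\bigl(\lambda-\kappa t,\ \lambda-\kappa t;\
           (t\sigma,t(1-\sigma)),\ (t(1-\sigma),t\sigma)\bigr)
\]
is feasible for all small $t>0$ and has $B(c_t)\le\lambda-t\sigma^2/2$.
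\end{theorem}

\begin{proof}
Since $\Phi_{\lambda,1}=\Phi_{\lambda,0}<\delta$, we can choose $\sigma$ so that
$\Phi_{\lambda,\theta}<\delta$ for all $\theta\notin(\sigma,1-\sigma)$. The score
$(1-\sigma,\sigma)$ has
$L_0=L_1=\lambda-\kappa t+t\sigma(1-\sigma)=\lambda-t\sigma^2/2$, which bounds
$B(c_t)$.

It remains to prove feasibility. The involution
$(z,m_1,m_2)\mapsto(1-z-m_1-m_2,m_2,m_1)$ exchanges the roles of the two inputs.
It shows that $d^-(Z,M)$ at $\theta$ equals $d^+(Z,M)$ at $1-\theta$. So we need
only bound $d^+$.

\paragraph{The privacy gained from the marks.}
Let $\theta\in[\sigma,1-\sigma]$ and
$(\alpha,\beta)=(\lambda-\kappa t)(1-\theta,\theta)$, and write
$g=g_{\alpha,\beta}$. We claim that if $g(k-1)<0<g(k)$, then
\begin{equation}
 d^+(Z,M)\le H(\alpha,\beta)-\sigma te^{-t}\min\{-g(k-1),\,g(k)\}.
 \label{eq:gain}
\end{equation}
The variable $U_0-V_0$ is independent of $(V_1+V_2,M)$, so
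\[
 d^+(Z,M)=\sum_{m,z}\Bigl(\sum_i\Prob(V_1+V_2=i,\,M=m)\,g(z+i)\Bigr)_+ .
\]
Moving the positive part inside the inner sum can only increase each term, and
it turns the total into $H(\alpha,\beta)$. Consider the two terms with $z=k-1$
and $m\in\{(1,0),(0,1)\}$. Each has the form $(xg(k-1)+yg(k))_+$, so it increases
by $\min\{-xg(k-1),yg(k)\}$. The weights $(x,y)$ are, respectively,
\[
 te^{-t}\bigl((1-\theta)\sigma,\ \theta(1-\sigma)\bigr)
 \quad\text{and}\quad
 te^{-t}\bigl((1-\theta)(1-\sigma),\ \theta\sigma\bigr).
\]
For $\theta\in[\sigma,1-\sigma]$, the two values of $\min\{x,y\}$ are
$te^{-t}(1-\theta)\sigma$ and $te^{-t}\theta\sigma$. Their sum is
$\sigma te^{-t}$, which proves~\eqref{eq:gain}.

\paragraph{A single worst composition.}
Suppose that $d^+(Z,M)>\delta$ along a sequence of pairs $(t,\theta)$ with
$t\downarrow0$. Passing to a subsequence, assume $\theta\to\theta_*$, and put
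$(\alpha_*,\beta_*)=\lambda(1-\theta_*,\theta_*)$. Continuity gives
$\delta\le H(\alpha_*,\beta_*)\le\Phi_{\lambda,\theta_*}\le\delta$. Hence equality
holds throughout, and $\theta_*\in(\sigma,1-\sigma)$.

The sequence $g_*=g_{\alpha_*,\beta_*}$ has a positive entry. It also has a
negative entry, because its sum is $1-h\le0$. By Lemma~\ref{lem:crossing} there
is a least $k$ with $g_*(k)>0$. With this $k$ fixed, define
\[
 F(\alpha,\beta)=\sum_{j\ge k}g_{\alpha,\beta}(j).
\]
Then $F\le H\le\delta$ on the segment $\alpha+\beta=\lambda$, and
$F(\alpha_*,\beta_*)=\delta$ by Lemma~\ref{lem:crossing}. The tail
$\sum_{j\ge k}p_{\alpha,\beta}(j)$ has partial derivatives $p_{\alpha,\beta}(k-1)$
in $\alpha$ and $-p_{\alpha,\beta}(k)$ in $\beta$. Consequently
\[
 \partial_\alpha F=g_{\alpha,\beta}(k-1),\qquad
 \partial_\beta F=-g_{\alpha,\beta}(k).
\]
These derivatives are continuous. They agree at $(\alpha_*,\beta_*)$, which is an
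interior maximum of $F$ on the segment. So $-g_*(k-1)=g_*(k)=:\omega>0$.

\paragraph{The contradiction.}
Along our sequence, $(\alpha,\beta)=(\lambda-\kappa t)(1-\theta,\theta)$ tends to
$(\alpha_*,\beta_*)$. Thus $g(k-1)\to-\omega$ and $g(k)\to\omega$.
Lemma~\ref{lem:crossing} then gives $H(\alpha,\beta)=F(\alpha,\beta)$ eventually.
The point $(\alpha+\kappa t,\beta)$ lies on the segment, so by the mean value
theorem
\[
 H(\alpha,\beta)=F(\alpha+\kappa t,\beta)+\kappa t(\omega+o(1))
 \le\delta+\kappa t(\omega+o(1)).
\]
Now \eqref{eq:gain} gives $d^+(Z,M)\le\delta-t\bigl((\sigma-\kappa)\omega+o(1)\bigr)$.
Since $\kappa<\sigma$, this is eventually less than $\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (d) are in Corollary~\ref{cor:variational}, which also gives
$\Rstar\le\lammin$. If $\Lambda=\lammin$, Theorem~\ref{thm:lower} gives
$\Rstar=\lammin$. If $\Lambda<\lammin$, it gives $\Rstar>(\Lambda+\lammin)/2$. In
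that case take a feasible $c_t$ from Theorem~\ref{thm:improvement} and
$0<\eta<t\sigma^2/2$. The realizations of $c_t^\eta$ are symmetric four-output
channels. By Theorem~\ref{thm:rounding}(i) they are admissible and have
$\limsup_nR_n<\lammin$. This proves (b), (c), and (e).
\end{proof}

\section{Discussion}

The integral~\eqref{eq:layers} shows why the gap between the two calibrations
decides the problem. Thresholds near $1/2$ weigh the two errors almost equally,
so they cost about $\lammin$. Thresholds near $0$ or $1$ weigh essentially one
error, and privacy forces that error to be at least $\Lambda$. When the
calibrations agree, no threshold can cost less than it does under RR.

Lemma~\ref{lem:limit} is qualitative, which is all that Theorem~\ref{thm:main}
requires. The convergence rates, the certified example, and the appendix results
of~\cite{Shv26} are separate statements and are not reproved here. We do not
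claim that the constant $1/2+\pi/8$ or the factor $(1+1/m)^2$ is sharp. The exact
value of $\Rstar$ for $\Lambda<\lammin$, and the existence of a finite optimizer,
are left open.

\section*{Use of AI tools}
Claude (Anthropic) developed the arguments and wrote this paper. The proofs use
no machine computation.

\end{document}
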